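\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\nl}{\underline{\boldsymbol{n}}}
\newcommand{\nh}{\overline{\boldsymbol{n}}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\ay}{\boldsymbol{a}_y}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{The excursion measure away from zero for general L\'evy processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe It\^o's excursion measure away from zero for every real L\'evy process for which zero is regular and instantaneous. An excursion, split at its infimum, consists of two pieces governed by the excursion measures of the process reflected at its supremum and at its infimum. If the process creeps in at least one direction, It\^o's measure is also an explicit linear combination of these two measures, each continued until the path returns to zero. We further show that the process conditioned to avoid zero can always be started from $0+$ and from $0-$, and we identify the two resulting laws. This extends the theorems of Pardo, P\'erez and Rivero on spectrally negative processes to the whole range in which the problem arises.
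\end{abstract}

\noindent{\bf Keywords}: L\'evy processes, excursions away from a point, Williams' decomposition, creeping, conditioning to avoid zero.

\medskip
\noindent{\bf Mathematics subject classification}: 60G51, 60G17, 60J55.

\section{Introduction}

Let $X=(X_t,t\ge0)$ be a real L\'evy process. We write $\p_x$ for its law when issued from $x$, and $\p=\p_0$. The characteristic exponent, defined by $\e(e^{i\xi X_t})=e^{-t\Psi(\xi)}$, has the form
\[
\Psi(\xi)=ia\xi+\frac{\sigma^2}{2}\xi^2+\int_{\R}\big(1-e^{i\xi z}+i\xi z\one_{\{|z|<1\}}\big)\Pi(\ud z),\qquad \xi\in\R .
\]
Jumps of both signs are allowed. Our only standing assumption is
\begin{equation}\tag{H}
0\text{ is regular for itself and $X$ is not a compound Poisson process.}
\end{equation}
By the results of Kesten and Bretagnolle, (H) holds if and only if $X$ has unbounded variation and $\int\re\,(1+\Psi(\xi))^{-1}\ud\xi<\infty$; see Chapter II in \cite{B}. Under (H) the excursions of $X$ away from $0$, indexed by local time, form a Poisson point process stopped at its first infinite excursion. Its intensity $\nn$ is the excursion measure away from $0$. When (H) fails, the excursions occur in a discrete sequence and their law is that of the first one. Thus (H) is the natural range of the problem of describing $\nn$.

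Pardo, P\'erez and Rivero \cite{PPR} solved this problem for spectrally negative processes. They expressed $\nn$ through the excursion measures $\nl$ and $\nh$ of $X$ reflected at its infimum and at its supremum. Following Imhof's approach to Brownian motion, they also constructed the process conditioned to avoid zero and started it from $0+$ and $0-$. Their arguments rely on scale functions and on the fact that an excursion changes sign at most once.

Several partial results are known for two-sided jumps. Millar \cite{M73,M77} studied how a L\'evy process reaches and leaves a point, including the germ $\sigma$-field at a last zero and the limits at $0\pm$ of the resolvent of the conditioned process. The qualitative link between creeping and the initial sign of an excursion goes back to his work; see also Section 3 in \cite{DS}. When $\sigma^2>0$, a description of $\nn$ through $\nl$ and $\nh$ follows by combining two results on right inverses, due to Winkel \cite{W} and to Savov and Winkel \cite{SW}. For symmetric processes with $\sigma^2=0$, Yano \cite{Y} proved that the conditioned process is Feller and that excursions start by oscillating, under a monotonicity condition on $\Psi$. Pant\'\i\ \cite{Pa} and Takeda and Yano \cite{TY} constructed the conditioned process without symmetry, and Takeda \cite{Ta} studied its initial sign under further hypotheses. These last works assume that $|1+\Psi|^{-1}$ is integrable, which is stronger than (H) and is still the usual assumption; see e.g.\ \cite{IR}.

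The purpose of this paper is to describe $\nn$ under (H) alone. Our main result, Theorem \ref{thm3}, expresses $\nn$ through $\nl$ and $\nh$ in every case, including the one in which excursions change sign infinitely often at both ends. For the finite excursions that go below zero it reads
\[
\nn=\int_0^\infty\ud y\ \big(\nh\text{ run until it hits $-y$, then reversed}\big)\oplus\big(\nl\text{ run until it hits }y\big),
\]
where $\oplus$ is concatenation and $-y$ is the infimum of the excursion. For Brownian motion this is Williams' description of It\^o's measure \cite[Chapter XII]{RY}. If $X$ creeps in at least one direction, we obtain in addition
\[
\nn=d_+\nl^0+d_-\nh^0 ,
\]
where $d_\pm$ are the drifts of the ladder height processes and the superscript $0$ means that the path is continued until it hits zero. The spectrally negative case of this identity is the main theorem of \cite{PPR}. As far as we know, the first formula is new, and so is the second when $\sigma^2=0$ and there are jumps of both signs. The proof uses time reversal, in the manner of Greenwood and Pitman \cite{GP} and of Duquesne \cite{Du}, who gave a Williams decomposition of $\nl$ for processes that creep. We also extend to the general case the two theorems of \cite{PPR} on conditioning to avoid zero.

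Section \ref{prel} fixes the notation and collects the results that we quote. Section \ref{cond} states the results on the conditioned process, and Section \ref{exc} states the description of $\nn$. The proofs occupy Sections \ref{pf12}, \ref{rev} and \ref{pf3}. The last two of these do not depend on Section \ref{pf12}.

\section{Preliminaries on local times and fluctuation theory}\label{prel}

Let $\Omega$ be the space of c\`adl\`ag real paths $w$ defined on $[0,\zeta]$, where $\zeta=\zeta(w)$ is the lifetime, or on $[0,\infty)$ if $\zeta=\infty$. The canonical process is $X$, and $I_t=\inf_{s\le t}X_s$, $S_t=\sup_{s\le t}X_s$. We put
\[
T_x=\inf\{t>0:X_t=x\},\qquad \tau_x^+=\inf\{t>0:X_t>x\},\qquad \tau^-_x=\inf\{t>0:X_t<x\}.
\]
For $t\le\zeta$, $k_tw$ is the restriction of $w$ to $[0,t]$ and $\theta_tw=w(t+\cdot)$. If $\zeta(w)<\infty$ and $w'(0)=0$, then $w\oplus w'$ is the path $w$ followed by $w(\zeta)+w'$. The reversed path is
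\[
\rho w(s)=w(\zeta)-w((\zeta-s)-),\qquad 0\le s\le\zeta,
\]
with $w(0-)=w(0)$. On paths that start from $0$ and are continuous at their lifetime, $\rho$ is an involution and $\rho(w\oplus w')=\rho w'\oplus\rho w$. Under $\p$, $\rho k_tX$ and $k_tX$ have the same law. Paths with positive finite lifetime carry Skorohod's metric
\[
\dist(w,w')=\inf_\varphi\ \sup_{s\le\zeta(w)}\big(|\varphi(s)-s|\vee|w(s)-w'(\varphi(s))|\big),
\]
where $\varphi$ ranges over the increasing homeomorphisms from $[0,\zeta(w)]$ onto $[0,\zeta(w')]$. Throughout, $\ee_q$ is an independent exponential time of parameter $q>0$. Functionals are measurable, and are non-negative unless stated otherwise.

The following facts are in Chapters II, IV and V of \cite{B}. The resolvent $U_qf(x)=\e_x\int_0^\infty e^{-qt}f(X_t)\ud t$ has a bounded continuous density $u_q(y-x)$. With $h_q(x)=u_q(0)-u_q(-x)$,
\begin{gather}
p_q(x):=\p_x(\ee_q<T_0)=\frac{h_q(x)}{u_q(0)},\label{pq}\\
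h_q(x)+h_q(-x)=\frac1\pi\int_\R(1-\cos\xi x)\re\frac1{q+\Psi(\xi)}\,\ud\xi.\label{fourier}
\end{gather}
The strong Markov property gives $1-p_q(x+y)\ge(1-p_q(x))(1-p_q(y))$, so $p_q$ and $h_q$ are subadditive. It also gives
\begin{equation}\label{G}
G_qf(x):=\e_x\int_0^{T_0}e^{-qt}f(X_t)\ud t=U_qf(x)-U_qf(0)+p_q(x)U_qf(0).
\end{equation}
In particular $G_qf$ is continuous when $f$ is bounded and continuous. By the compensation formula and the absolute continuity of the resolvent, almost surely no jump starts or ends at a given level.

The local times $L^x$ are normalized as occupation densities, so that $\e\int_0^\infty e^{-qt}\ud L^x_t=u_q(x)$, and $\nn$ is the excursion measure associated with $L^0$. The master formula of excursion theory yields
\begin{equation}\label{entrance}
\nn\Big(\int_0^\zeta e^{-qt}f(X_t)\ud t\Big)=\frac{U_qf(0)}{u_q(0)},\qquad \nn(\ee_q<\zeta)=\frac1{u_q(0)}.
\end{equation}
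We call \emph{excursion law} any $\sigma$-finite measure on $\Omega$ with the following two properties. It is carried by paths with $\zeta>0$, $X_0=0$ and $X_t\ne0$ for $0<t<\zeta$. For each $t>0$, on $\{t<\zeta\}$ and given $k_tX$, the path $\theta_tX$ is distributed as $k_{T_0}X$ under $\p_{X_t}$. The measure $\nn$ is an excursion law.

\subsection{Fluctuation theory}

We refer to Chapter VI in \cite{B} and Section 2.1 in \cite{Du}. As $X$ has unbounded variation, $0$ is regular for both half-lines. Hence $\p(X_t=I_t)=\p(X_t=S_t)=0$ for $t>0$, and $X$ never jumps from its current infimum or supremum.

Let $\underline L$ and $\overline L$ be local times at $0$ of $X-I$ and $X-S$. To an excursion interval $(g,D)$ of either process we attach the path $(X_{g+s}-X_g,\ 0\le s\le D-g)$, which includes the final jump. The corresponding excursion measures are $\nl$ and $\nh$. Under $\nl$ the path starts from $0$, satisfies $X_t\wedge X_{t-}>0$ on $(0,\zeta)$, and evolves as the L\'evy process up to $\tau_0^-$, so that $X_\zeta\le0$. The symmetric statements hold under $\nh$, which is carried by negative paths and is denoted by $\widehat{\nh}$ in \cite{PPR}. We normalize the local times so that
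\[
\nl(\ee_q<\zeta)\,\nh(\ee_q<\zeta)=q,\qquad q>0 .
\]

The ladder height subordinators $H^+=S\circ\overline L^{-1}$ and $H^-=-I\circ\underline L^{-1}$ have drifts $d_+$ and $d_-$, and $2d_+d_-=\sigma^2$. The probability $\p(X_{\tau_x^+}=x)$ of creeping over $x>0$ is zero if $d_+=0$, and tends to $1$ as $x\downarrow0$ if $d_+>0$. The same holds downwards with $d_-$. We shall use two identities of Duquesne \cite[Proposition 2.3 and Lemma 2.1]{Du}:
\begin{gather}
\e\int_0^\infty F(\rho k_sX)\,\ud\overline L_s=\nl\Big(\int_0^\zeta F(k_tX)\ud t\Big),\label{duq1}\\
\int_0^\infty\e\big(F(k_{\tau_x^+}X);\ \tau_x^+<\infty,\ X_{\tau_x^+}=x\big)\ud x=d_+\,\e\int_0^\infty F(k_sX)\,\ud\overline L_s .\label{duq2}
\end{gather}
Both sides of \eqref{duq2} vanish when $d_+=0$.

Let $\nl^0$ be the measure obtained from $\nl$ as follows. A path with $\zeta=\infty$ or $X_\zeta=0$ is left unchanged. Any other path is continued by an independent copy of the L\'evy process, issued from $X_\zeta$ and run until it hits $0$. Define $\nh^0$ from $\nh$ in the same way. Since $\tau_0^-\le T_0$ under $\p_x$ for $x>0$, the strong Markov property shows that $\nl^0$ is an excursion law, and likewise for $\nh^0$.

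Finally we recall two integral tests. Let $\Pi_\pm$ be the restriction to $(0,\infty)$ of the L\'evy measure of $\pm X$, and set $A_\pm(x)=\int_0^x\int_y^1\Pi_\pm(s,\infty)\,\ud s\,\ud y$. We use the convention $1/0=\infty$. Vigon \cite{V} proved that
\begin{equation}\label{vigon}
d_\pm>0\quad\Longleftrightarrow\quad \sigma^2>0\ \text{ or }\ \int_0^1\frac{x^2}{A_\mp(x)}\,\Pi_\pm(\ud x)<\infty .
\end{equation}
The second test is the condition
\begin{equation}\tag{$\mathrm C_\pm$}
\sigma^2>0\quad\text{or}\quad\int_0^1\frac{x^2}{A_\pm(x)^2}\,\Pi_\mp(\ud x)<\infty .
\end{equation}
Doney and Savov \cite[Theorem 1]{DS} proved that $(\mathrm C_\pm)$ holds if and only if $\mp X$ has a partial right inverse. By Evans' construction of right inverses, recalled in Section 2 of \cite{DS}, this means that for each $q>0$
\begin{equation}\label{DS}
(\mathrm C_\pm)\quad\Longleftrightarrow\quad \sup_{j\ge1}\,2^jp_q(\pm2^{-j})<\infty .
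\end{equation}

\section{Conditioning to avoid $0$}\label{cond}

For $\beta>0$ and $x\ne0$, let $\p_x^{\updownarrow,\beta}$ be the law of $k_{\ee_\beta}X$ under $\p_x(\,\cdot\mid\ee_\beta<T_0)$. This is the $h_\beta$-transform of the process killed at $T_0\wedge\ee_\beta$.

When $x$ is small and positive, the conditioned path has two ways to move away from $0$. It may do so before it first becomes negative, which leads to $\nl^0$. It may also cross the origin at a very small scale and forget its initial sign, which leads to $\nn$. The first theorem shows that $(\mathrm C_+)$ decides between the two. Put
\[
\nn_+=\begin{cases}\nl^0&\text{if $(\mathrm C_+)$ holds},\\ \nn&\text{otherwise},\end{cases}
\qquad\qquad
\nn_-=\begin{cases}\nh^0&\text{if $(\mathrm C_-)$ holds},\\ \nn&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{thm1}
Assume {\rm(H)} and let $\beta>0$.
\begin{itemize}
\item[(i)] We have $0<\nn_\pm(\ee_\beta<\zeta)<\infty$. As $x\to0\pm$, $\p_x^{\updownarrow,\beta}$ converges weakly to the law $\p_{0\pm}^{\updownarrow,\beta}$ of $k_{\ee_\beta}X$ under $\nn_\pm(\,\cdot\mid\ee_\beta<\zeta)$.
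\item[(ii)] The two limits coincide if and only if both $(\mathrm C_+)$ and $(\mathrm C_-)$ fail.
\item[(iii)] Every excursion law $\mm$ with $\mm(1-e^{-\zeta})<\infty$ is a linear combination of $\nn_+$ and $\nn_-$ with non-negative coefficients.
\end{itemize}
\end{theorem}

Next we let $\beta\to0$. By symmetry it is enough to start on the positive side. If $X$ has no negative jumps, then avoiding zero means staying positive, and this case is treated in \cite{CD} and \cite{PPR}. The next theorem covers all the other cases.

\begin{theorem}\label{thm2}
Assume {\rm(H)}. Then $h=\lim_{\beta\downarrow0}h_\beta$ exists, locally uniformly on $\R$. If moreover $\Pi(-\infty,0)>0$, the following hold.
\begin{itemize}
\item[(i)] The function $h$ is positive on $(0,\infty)$. The number $c_+=\nn_+(h(X_t);t<\zeta)$ is positive, finite and independent of $t>0$, and it equals $1$ if $\nn_+=\nn$. The formulas
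\begin{align*}
\e_x^{\updownarrow}\big(F(k_tX)\big)&=\frac{1}{h(x)}\,\e_x\big(F(k_tX)h(X_t);\,t<T_0\big),\qquad x>0,\\
\e_{0+}^{\updownarrow}\big(F(k_tX)\big)&=\frac1{c_+}\,\nn_+\big(F(k_tX)h(X_t);\,t<\zeta\big)
\end{align*}
define probability measures on paths with infinite lifetime.
\item[(ii)] For $t>0$, and for $x>0$ or $x=0+$,
\[
\lim_{\beta\downarrow0}\e_x^{\updownarrow,\beta}\big(F(k_tX);\,t<\zeta\big)=\e_x^\updownarrow\big(F(k_tX)\big),
\]
uniformly over measurable $F$ with $|F|\le1$.
\item[(iii)] As $x\downarrow0$, $\p_x^\updownarrow$ converges weakly to $\p_{0+}^\updownarrow$ in Skorohod's topology.
\end{itemize}
\end{theorem}

\section{The excursion measure away from $0$}\label{exc}

The measure $\nn$ is carried by three disjoint sets. We write $\cE_+$ for the paths that are positive at all small times $t>0$, $\cE_-$ for those that are negative at all small times, and $\cE_{\rm osc}$ for those that take both signs at arbitrarily small times.

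For $y>0$ define a finite measure $\ay$ on $\Omega$ by
\[
\ay(F)=\nh\big(F(\rho k_{T_{-y}}X);\ T_{-y}<\zeta\big).
\]
It is carried by paths that go from $0$ to $-y$ without returning to $0$, and that reach their infimum only at their lifetime.

\begin{theorem}\label{thm3}
Assume {\rm(H)}.
\begin{itemize}
\item[(i)] For every $t>0$ and every functional $F$,
\begin{align*}
&\nn\big(F(k_tX);\,t<\zeta\big)=d_+\,\nl\big(F(k_tX);\,t<\zeta\big)\\
&\qquad+\int_0^\infty\ud y\int_{\{\zeta(w)<t\}}\ay(\ud w)\ \nl\big(F(w\oplus k_{t-\zeta(w)}X);\ t-\zeta(w)<T_y\wedge\zeta\big).
\end{align*}
The first term is carried by $\{I_t=0\}$, and in the second term $I_t=-y$.
\item[(ii)] For every functional $F$,
\[
\nn\big(F;\ \zeta<\infty,\ I_\zeta<0\big)=\int_0^\infty\ud y\int\ay(\ud w)\ \nl\big(F(w\oplus k_{T_y}X);\ T_y<\zeta\big).
\]
\item[(iii)] We have $\one_{\cE_+}\nn=d_+\nl^0$ and $\one_{\cE_-}\nn=d_-\nh^0$. If $d_++d_->0$, then $\nn(\cE_{\rm osc})=0$, and therefore
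\[
\nn=d_+\nl^0+d_-\nh^0 .
\]
If $d_+=d_-=0$, then $\nn$ is carried by $\cE_{\rm osc}$.
\end{itemize}
\end{theorem}

Part (i) determines $\nn$ completely, infinite excursions included. Part (ii) says that the pieces of a finite excursion before and after its infimum are independent given the value of the infimum, and that
\[
\nn(-I_\zeta\in\ud y,\ \zeta<\infty)=\nh(T_{-y}<\zeta)\,\nl(T_y<\zeta)\,\ud y,\qquad y>0 .
\]
The finite excursions with $I_\zeta=0$ are governed by $d_+\nl(\,\cdot\,;\zeta<\infty,X_\zeta=0)$, by part (iii). Applying the theorem to $-X$ gives the decomposition at the supremum.

If $X$ is spectrally negative, we may take $d_+=1$. Then $d_-=\sigma^2/2$ and $\nh^0=\nh$, so that $\nn=\nl^0+\frac{\sigma^2}2\nh$. Splitting $\nl^0$ according to whether it creeps or jumps below $0$ gives the three cases of Theorem 3 in \cite{PPR}. If $X$ is symmetric and $\sigma^2=0$, then $d_+=d_-=0$ and both $(\mathrm C_\pm)$ fail. So excursions start by oscillating and the conditioned process has a single limit at $0$, without the extra conditions of \cite{Y}.

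By \eqref{vigon} and $(\mathrm C_\pm)$, the case in which a given process falls can be read from $\sigma^2$ and $\Pi$. For example, let $\sigma^2=0$, and let $\Pi$ have density $|z|^{-1-\alpha}$ for $z<0$ and $z^{-1-\alpha'}$ for $z>0$, where $1<\alpha<2$ and $0<\alpha'\le\alpha$. Then $A_-(x)$ is of order $x^{2-\alpha}$, and we obtain the following three regimes.
\begin{center}
\begin{tabular}{c|c|c|c}
&$\nn$&$\nn_+$&$\nn_-$\\ \hline
$\alpha'<2\alpha-2$&$d_+\nl^0$&$\nn$&$\nh^0$\\
$2\alpha-2\le\alpha'<\alpha$&$d_+\nl^0$&$\nn$&$\nn$\\
$\alpha'=\alpha$&carried by $\cE_{\rm osc}$&$\nn$&$\nn$
\end{tabular}
\end{center}
The first line resembles the spectrally negative case. In the second line, the conditioned process started from $0-$ is immediately positive. There $h_\beta$ has infinite slope on both sides of $0$, and yet excursions do not start by oscillating.

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{pf12}

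By symmetry we consider only $x\downarrow0$. We write $N_qf=\nn_+\big(\int_0^\zeta e^{-qt}f(X_t)\ud t\big)$.

\subsection{Some results on $h_\beta$ and the killed resolvent}

When the limit in the next lemma is finite, its value was found by Savov and Winkel \cite[Proposition 3]{SW}. We give a short proof which covers all cases.

\begin{lemma}\label{slope}
Let $q>0$ and $\Gamma_q=\nl^0(\ee_q<\zeta)$. Then
\[
\lim_{x\downarrow0}\frac{p_q(x)}x=\frac{\Gamma_q}{d_-}\in(0,\infty],
\]
and this limit is finite if and only if $(\mathrm C_+)$ holds.
\end{lemma}

\begin{proof}
Let $\cV_q(\ud z)=\e\int_0^\infty e^{-qs}\one_{\{-I_s\in\ud z\}}\ud\underline L_s$ and $\cV_q(x)=\cV_q([0,x))$. Then
\[
\frac{\cV_q(x)}x=\int_0^\infty\e\big(e^{-q\underline L^{-1}_{xs}};\,H^-_{xs}<x\big)\ud s\ \xrightarrow[x\downarrow0]{}\ \frac1{d_-}.
\]
Indeed $H^-_t\ge d_-t$ and $H_t^-/t\to d_-$ a.s.\ as $t\downarrow0$. So we may use dominated convergence if $d_->0$, and Fatou's lemma if $d_-=0$.

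Start $X$ from $x>0$. Up to a Lebesgue null set, $[0,\tau_0^-)$ is the union of the excursion intervals of $X-I$ that begin at a positive level. Either $X_{\tau_0^-}=0$, or $\tau_0^-$ is the time of the final jump of one of these excursions. For bounded $f\ge0$, the master formula and the strong Markov property at $\tau_0^-$ therefore give
\begin{equation}\label{fp}
G_qf(x)=\int_{[0,x)}\cV_q(\ud z)\,\Lambda_f(x-z),
\end{equation}
where, for $a\ge0$,
\[
\Lambda_f(a)=\nl\Big(\int_0^\zeta e^{-qt}f(a+X_t)\ud t+e^{-q\zeta}G_qf(a+X_\zeta)\one_{\{X_\zeta<-a\}}\Big).
\]
Note that $\Lambda_f(0)=\nl^0\big(\int_0^\zeta e^{-qt}f(X_t)\ud t\big)$. If $f$ is also continuous, Fatou's lemma gives $\liminf_{a\downarrow0}\Lambda_f(a)\ge\Lambda_f(0)$, and hence
\begin{equation}\label{lower}
\liminf_{x\downarrow0}\frac{G_qf(x)}{\cV_q(x)}\ge\nl^0\Big(\int_0^\zeta e^{-qt}f(X_t)\ud t\Big).
\end{equation}
Since $p_q=qG_q1$, this shows that $\liminf p_q(x)/x\ge\Gamma_q/d_-$.

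For the upper bound we may assume that $d_->0$ and $\Gamma_q<\infty$. Subadditivity gives $p_q(a+X_\zeta)\le p_q(a)+p_q(X_\zeta)$, so that
\[
q\Lambda_1(a)\le\Gamma_q+p_q(a)\,\nl(e^{-q\zeta};X_\zeta<-a).
\]
By the master formula again,
\begin{equation}\label{eta}
\eta(x):=\int_{[0,x)}\cV_q(\ud z)\,\nl(e^{-q\zeta};X_\zeta<z-x)=\e_x\big(e^{-q\tau_0^-};X_{\tau_0^-}<0\big),
\end{equation}
and this tends to $0$ as $x\downarrow0$ because $d_->0$. Put $p^*(x)=\sup_{0<a\le x}p_q(a)$. From \eqref{fp} we get
\[
p^*(x)\le\Gamma_q\cV_q(x)+p^*(x)\sup_{0<a\le x}\eta(a).
\]
Hence $\limsup p_q(x)/\cV_q(x)\le\Gamma_q$, which proves the formula. The last assertion follows from \eqref{DS}.
\end{proof}

\begin{lemma}\label{resolvent}
For $q,\beta>0$ and $f$ bounded and continuous,
\[
\lim_{x\downarrow0}\frac{G_qf(x)}{p_\beta(x)}=\frac{N_qf}{\nn_+(\ee_\beta<\zeta)} .
\]
\end{lemma}

\begin{proof}
The denominator on the right is positive, and it is finite by \eqref{entrance} and Lemma \ref{slope}. Consider first $q=\beta$.

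Suppose that $(\mathrm C_+)$ holds. Then $p_\beta(x)/\cV_\beta(x)\to\Gamma_\beta<\infty$. For $0\le f\le1$, apply \eqref{lower} to $f$ and to $1-f$. The two lower bounds add up to $\Gamma_\beta/\beta$, which is the limit of the sum. So both are limits, and the claim follows.

Suppose that $(\mathrm C_+)$ fails, so that $x/p_\beta(x)\to0$. If $f$ is bounded and Lipschitz, then so is $U_\beta f$. By \eqref{G} and \eqref{entrance},
\[
\frac{G_\beta f(x)}{p_\beta(x)}\longrightarrow U_\beta f(0)=\frac{N_\beta f}{\nn(\ee_\beta<\zeta)} .
\]
Thus the probability measures $\beta G_\beta(x,\cdot)/p_\beta(x)$ converge weakly, and the claim extends to bounded continuous $f$.

For general $q$, put $\tilde f=f+(\beta-q)G_qf$, which is bounded and continuous. The Markov property gives $G_qf=G_\beta\tilde f$ and $N_qf=N_\beta\tilde f$, and we are reduced to the first case.
\end{proof}

The last lemma concerns $\beta\to0$. Its proof adapts Spitzer's treatment of the potential kernel of a random walk \cite[Chapter VII]{Sp}; see also \cite{PS} and \cite{TY}.

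\begin{lemma}\label{hlimit}
There is a continuous even function $M$ with $M(0)=0$ and $\sup_{t>0}\e M(X_t)/(1+t)<\infty$, such that $h_\beta\le M$ for all $\beta\le1$. As $\beta\downarrow0$, $\beta u_\beta(0)\to0$ and $h_\beta$ converges locally uniformly to a function $h$. This function is subadditive, and $h(x)+h(-x)>0$ for $x\ne0$.
\end{lemma}

\begin{proof}
Let $v=\sigma^2+\int z^2\Pi(\ud z)\in(0,\infty]$. Then $\re\Psi(\xi)/\xi^2\to v/2$ as $\xi\to0$. As $1/(1+\Psi)$ is the Fourier transform of the probability density $u_1$, $\Psi$ has no zero other than $0$, and $|\Psi(\xi)|\to\infty$ as $|\xi|\to\infty$. Hence $|\Psi(\xi)|\ge c(1\wedge\xi^2)$ for some $c>0$. The function $r(\xi)=\sup_{0<\beta\le1}\re\,(\beta+\Psi(\xi))^{-1}$ satisfies
\[
r\le\frac1{|\Psi|},\qquad r\le\frac{|1+\Psi|^2}{|\Psi|^2}\,\re\frac1{1+\Psi}.
\]
By (H), it follows that $\int(1\wedge\xi^2)r(\xi)\ud\xi<\infty$. Define
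\[
M(x)=\frac1\pi\int_\R(1-\cos\xi x)r(\xi)\ud\xi .
\]
Then $h_\beta\le M$ by \eqref{fourier}. Also $\pi\,\e M(X_t)\le\int(2\wedge t|\Psi|)\,r\,\ud\xi\le2t+2\int_{|\xi|>1}r\,\ud\xi$.

Averaging $u_\beta(0)=u_\beta(-x)+h_\beta(x)$ over $x\in[0,K]$ gives $\beta u_\beta(0)\le1/K+\beta\max_{[0,K]}M$. Since $K$ is arbitrary, $\beta u_\beta(0)\to0$.

By subadditivity, $|h_\beta(x)-h_\beta(y)|\le M(x-y)$. So the family $(h_\beta)$ is relatively compact for locally uniform convergence, and we must show that it has only one limit point. For $\phi\in C_c^\infty(\R)$, with $\hat\phi(\xi)=\int e^{i\xi x}\phi(x)\ud x$,
\[
\int h_\beta\,\phi''\,\ud x=\frac1{2\pi}\int\frac{\xi^2\hat\phi(\xi)}{\beta+\Psi(\xi)}\,\ud\xi .
\]
This converges as $\beta\downarrow0$, by dominated convergence. Two limit points therefore differ by a linear function $x\mapsto\ell x$, and it remains to see that $\ell=0$.

If $v=\infty$, then $\xi^2r(\xi)\to0$ as $\xi\to0$. Hence $M(x)=o(|x|)$ as $|x|\to\infty$, and $\ell=0$. If $v<\infty$, take $\phi$ real and even with $\int\phi=1$. Then
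\[
\int h_\beta\,\phi'\,\ud x=-\frac1{2\pi}\int\xi\,\hat\phi(\xi)\im\frac1{\beta+\Psi(\xi)}\,\ud\xi ,
\]
and the integrand is bounded by $|\xi\hat\phi|\,|\im\Psi|/|\Psi|^2$. This bound is integrable away from $0$. If $\e X_1\ne0$, it is bounded near $0$. If $\e X_1=0$, it is integrable near $0$ because
\[
\int_0^\infty\frac{|\im\Psi(\xi)|}{\xi^3}\ud\xi\le\int z^2\Pi(\ud z)\int_0^\infty\frac{s-\sin s}{s^3}\ud s<\infty .
\]
So $\int h_\beta\phi'\,\ud x$ converges, and again $\ell=0$.

Subadditivity passes to the limit. Finally, \eqref{fourier} and Fatou's lemma give $h(x)+h(-x)\ge\pi^{-1}\int(1-\cos\xi x)\re(1/\Psi(\xi))\,\ud\xi>0$ for $x\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

\begin{proof}[Proof of (i)]
Write $\mu_x=\p_x^{\updownarrow,\beta}$ and $\mu=\p_{0+}^{\updownarrow,\beta}$. Let $F$ be $1$-Lipschitz for $\dist$, with $|F|\le1$. It suffices to prove that $\mu_x(F)\to\mu(F)$. Set
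\[
\psi(z)=\e_z\big(F(k_{\ee_\beta}X);\ \ee_\beta<T_0\big).
\]
Since $\p(T_{-z}\le\ee_\beta<T_{-z'})\le p_\beta(z'-z)$, we have
\[
|\psi(z)-\psi(z')|\le|z-z'|+p_\beta(z-z')+p_\beta(z'-z).
\]
So $\psi$ is bounded and continuous. Let $\epsilon$ be a further independent exponential time, of parameter $\lambda$. By the Markov property and Lemma \ref{resolvent},
\begin{equation}\label{shifted}
\mu_x(F\circ\theta_\epsilon;\,\epsilon<\zeta)=\frac{\lambda G_{\lambda+\beta}\psi(x)}{p_\beta(x)}\ \xrightarrow[x\downarrow0]{}\ \frac{\lambda N_{\lambda+\beta}\psi}{\nn_+(\ee_\beta<\zeta)}=\mu(F\circ\theta_\epsilon;\,\epsilon<\zeta).
\end{equation}
Taking $F=1$ shows that $\mu_x(\zeta\le\epsilon)\to\mu(\zeta\le\epsilon)$.

We now remove the shift. By right-continuity, $\dist(w,\theta_sw)\le s+2\sup_{[0,s]}|w|$ for $s<\zeta(w)$. Let $R_\delta=\inf\{t\geq0:|X_t|>\delta\}$. For $\nu=\mu_x$ or $\nu=\mu$ we obtain
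\begin{equation}\label{error}
\big|\nu(F)-\nu(F\circ\theta_\epsilon;\,\epsilon<\zeta)\big|\le\nu(\zeta\le\epsilon)+2\nu(R_\delta\le\epsilon<\zeta)+\frac1\lambda+2\delta .
\end{equation}
For $\nu=\mu$, the first two terms on the right tend to $0$ as $\lambda\to\infty$.

To bound the second term for $\nu=\mu_x$, take $\lambda$ so large that $\p(\sup_{t\le\epsilon}|X_t|<\delta/2)\ge1/2$. Choose a continuous $f$ with $\one_{\{|z|\ge\delta/2\}}\le f(z)\le\one_{\{|z|>\delta/4\}}$. The strong Markov property at $R_\delta$ gives $\p_x(R_\delta\le\epsilon,\ R_\delta<T_0)\le2\lambda G_\lambda f(x)$. By Lemma \ref{resolvent},
\[
\limsup_{x\downarrow0}\mu_x(R_\delta\le\epsilon<\zeta)\le\frac{2\lambda N_\lambda f}{\nn_+(\ee_\beta<\zeta)}\le\frac{2\,\nn_+(e^{-\lambda R_{\delta/4}};\,R_{\delta/4}<\zeta)}{\nn_+(\ee_\beta<\zeta)} .
\]
The last numerator is finite for $\lambda=\beta$, because the strong Markov property gives
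\[
\nn_+(e^{-\beta R_{\delta/4}};\,R_{\delta/4}<\zeta)\,\inf_{|z|\ge\delta/4}p_\beta(z)\le\nn_+(\ee_\beta<\zeta)
\]
and the infimum is positive. As $R_{\delta/4}>0$ $\nn_+$-a.e., this numerator tends to $0$ when $\lambda\to\infty$. We conclude from \eqref{shifted} and \eqref{error} by letting $x\downarrow0$, then $\lambda\to\infty$, and then $\delta\downarrow0$.
\end{proof}

\begin{proof}[Proof of (ii)]
If both conditions fail, then $\nn_+=\nn_-=\nn$. Suppose that $(\mathrm C_+)$ holds. Then $\nn_+=\nl^0$ does not charge $\cE_-$. By Lemma \ref{slope}, $d_->0$, so $\nn$ charges $\cE_-$ by Theorem \ref{thm3}(iii). Since $\nh^0$ also charges $\cE_-$, so does $\nn_-$, and the two limits differ. The case where $(\mathrm C_-)$ holds is symmetric.
\end{proof}

\begin{proof}[Proof of (iii)]
Let $\mm\ne0$, and let $\nu$ be the law of $k_{\ee_\beta}X$ under $\mm(\,\cdot\mid\ee_\beta<\zeta)$. For $F$ bounded and continuous, the Markov property gives
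\[
\nu(F\circ\theta_s;\,s<\zeta)=\nu\big(\e^{\updownarrow,\beta}_{X_s}(F);\,s<\zeta\big).
\]
Let $s\downarrow0$ along a sequence for which $\nu(X_s>0,\,s<\zeta)$ has a limit $a$. Since $X_s\to0$ and $\theta_sX\to X$ $\nu$-a.s., part (i) yields $\nu=a\,\p_{0+}^{\updownarrow,\beta}+(1-a)\p_{0-}^{\updownarrow,\beta}$. If a path of law $\nu$ is continued by the L\'evy process until it hits $0$, the resulting law is proportional to $(1-e^{-\beta\zeta})\mm$. The same is true with $\p_{0\pm}^{\updownarrow,\beta}$ and $\nn_\pm$ in place of $\nu$ and $\mm$. Dividing by $1-e^{-\beta\zeta}$ proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

The existence of $h$ is part of Lemma \ref{hlimit}. We first establish the integrability needed for the rest.

The function $h^*=\sup_{\beta\le1}h_\beta$ is subadditive and bounded by $M$. Put $C=\max_{[-1,1]}M$ and $b(x)=C+\int_0^1h^*(x+s)\ud s$. Then $b$ is $C$-Lipschitz and $h^*\le b\le h^*+2C$. In particular $U_1b(0)<\infty$. For $b_j=(b-j)^+$ and $0<x\le1$, \eqref{G} gives
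\[
\frac{G_1b_j(x)}{p_1(x)}\le U_1b_j(0)+\frac{Cx}{p_1(x)}\,U_1\one_{\{b>j-C\}}(0).
\]
By Lemma \ref{slope}, $x/p_1(x)$ is bounded on $(0,1]$. So the right side tends to $0$ as $j\to\infty$, uniformly in $x$. In other words,
\begin{equation}\label{UI}
b\text{ is uniformly integrable under the laws }G_1(x,\cdot)/p_1(x),\quad0<x\le1 .
\end{equation}
With Lemma \ref{resolvent} this gives $N_1b<\infty$, so $\nn_+(h^*(X_s);s<\zeta)<\infty$ for almost every $s>0$. For such an $s$ and any $t>s$,
\[
\nn_+(h^*(X_t);t<\zeta)\le\nn_+(h^*(X_s);s<\zeta)+\nn_+(s<\zeta)\,\e M(X_{t-s})<\infty .
\]
Also $\e_xh^*(X_t)\le h^*(x)+\e M(X_t)<\infty$.

\begin{proof}[Proof of (i) and (ii)]
Let $\mm$ be either $\nn_+$ or the law of $k_{T_0}X$ under $\p_x$, $x>0$. Put $c_\beta=u_\beta(0)\,\mm(\ee_\beta<\zeta)$. By the Markov property and \eqref{pq},
\[
c_\beta=\mm\big(e^{-\beta t}h_\beta(X_t);\,t<\zeta\big)+u_\beta(0)\,\mm(\ee_\beta<t\wedge\zeta).
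\]
The last term is at most $\beta u_\beta(0)\,\mm(t\wedge\zeta)$, which tends to $0$ by Lemma \ref{hlimit}. By dominated convergence,
\begin{equation}\label{invariance}
c:=\lim_{\beta\downarrow0}c_\beta=\mm(h(X_t);\,t<\zeta)<\infty\qquad\text{for all }t>0 .
\end{equation}
Under $\p_x$ we have $c=h(x)$, and the same argument applies for $x<0$. Thus $h$ is invariant for the killed process. For $\mm=\nn$ we have $c=1$, by \eqref{entrance}.

Suppose that $h(x)=0$ for some $x>0$. By invariance, $h(X_t)=0$ $\p_x$-a.s.\ on $\{t<T_0\}$. Since $\Pi(-\infty,0)>0$, we have $\nl(X_\zeta<0)>0$. The measure $\cV_q$ charges every interval of $(0,\infty)$, because $H^-$ is strictly increasing. So \eqref{eta} shows that $\p_x(X_{\tau_0^-}<0)>0$, and therefore $h$ vanishes at some negative point. The set $\{h=0\}$ is closed, is stable under addition, and contains points of both signs. Hence it is a group, and $h(x)+h(-x)=0$. This contradicts Lemma \ref{hlimit}.

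Thus $h>0$ on $(0,\infty)$, and $c>0$ in all cases. By \eqref{invariance} and the Markov property, the formulas in (i) define consistent families of probability measures, which proves (i). On $\{t<\zeta\}$, the law of $k_tX$ for the conditioned process has density $e^{-\beta t}h_\beta(X_t)/c_\beta$ with respect to its law under $\mm$. This density converges in $L^1(\mm)$ to $h(X_t)/c$, which proves (ii).
\end{proof}

\begin{proof}[Proof of (iii)]
By \eqref{invariance}, $G_1h=h$ on $(0,\infty)$ and $N_1h=c_+$. Since $h\le b$, Lemma \ref{resolvent} and \eqref{UI} give $h(x)/p_1(x)\to c_+/\nn_+(\ee_1<\zeta)$. The map $w\mapsto w(\zeta)$ is continuous, and $X_\zeta$ has law $G_1(x,\cdot)/p_1(x)$ under $\p_x^{\updownarrow,1}$. For $F$ bounded and continuous, Theorem \ref{thm1}(i) and \eqref{UI} therefore yield
\[
\e_x^\updownarrow F(k_{\ee_1}X)=\frac{p_1(x)}{h(x)}\,\e_x^{\updownarrow,1}\big(Fh(X_\zeta)\big)\longrightarrow\frac{\nn_+(\ee_1<\zeta)}{c_+}\,\e_{0+}^{\updownarrow,1}\big(Fh(X_\zeta)\big)=\e_{0+}^\updownarrow F(k_{\ee_1}X).
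\]
The limit process has no fixed time of discontinuity, and $\ee_1$ is independent of $X$. Restricting to $\{\ee_1>t\}$ gives the weak convergence of $k_tX$ for every $t>0$, as required.
\end{proof}

\section{Time reversal under the excursion measure}\label{rev}

The first lemma is a form of the duality for excursions of Getoor and Sharpe \cite{GS}. We include a proof, which also fixes the constant.

\begin{lemma}\label{reversal}
For every functional $F$,
\[
\nn\Big(\int_0^\zeta F(k_tX)\ud t\Big)=\int_\R\e\big(F(\rho k_{T_x}X);\,T_x<\infty\big)\ud x .
\]
\end{lemma}

\begin{proof}
Under $\p$, let $g$ be the last zero of $X$ before $\ee_q$, and let $Y=\theta_gk_{\ee_q}X$. The master formula gives
\[
\e F(Y)=q\,u_q(0)\,\nn\Big(\int_0^\zeta e^{-qt}F(k_tX)\ud t\Big).
\]
The path $\widetilde X=\rho k_{\ee_q}X$ has the same law as $k_{\ee_q}X$. Since $X$ does not jump from or onto $0$, the first time at which $\widetilde X$ hits its terminal value is $\ee_q-g$, and $Y=\rho k_{\ee_q-g}\widetilde X$. By the occupation density formula and the strong Markov property at $T_x$,
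\begin{align*}
\e F(Y)&=q\,\e\int_0^\infty e^{-qt}\,F(\rho k_{T_x}X)\big|_{x=X_t}\,\ud t\\
&=q\int_\R\e\Big(F(\rho k_{T_x}X)\int_0^\infty e^{-qt}\ud L_t^x;\ T_x<\infty\Big)\ud x\\
&=q\,u_q(0)\int_\R\e\big(e^{-qT_x}F(\rho k_{T_x}X);\ T_x<\infty\big)\ud x .
\end{align*}
Compare the two expressions, and replace $F$ by $e^{q\zeta}F$.
\end{proof}

The next lemma is the key step. The infimum of an excursion corresponds to the supremum of the reversed path, and at its supremum the reversed path can be split by the ordinary master formula.

\begin{lemma}\label{factor}
For every functional $F$,
\begin{align*}
\nn\Big(\int_0^\zeta F(k_tX)\ud t\Big)={}&d_+\,\nl\Big(\int_0^\zeta F(k_tX)\ud t\Big)\\
&+\int_0^\infty\ud y\int\ay(\ud w)\ \nl\Big(\int_0^{T_y\wedge\zeta}F(w\oplus k_tX)\ud t\Big).
\end{align*}
\end{lemma}

\begin{proof}
We split the right side of Lemma \ref{reversal} according to whether $S_{T_x}=x$ or $S_{T_x}>x$.

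For $x\neq0$, the first case forces $x>0$. As $0$ is regular for $(0,\infty)$, it occurs a.s.\ exactly when $\tau_x^+<\infty$ and $X_{\tau_x^+}=x$, and then $T_x=\tau_x^+$. By \eqref{duq2} and \eqref{duq1}, its contribution is
\[
d_+\,\e\int_0^\infty F(\rho k_sX)\,\ud\overline L_s=d_+\,\nl\Big(\int_0^\zeta F(k_tX)\ud t\Big).
\]

In the second case $T_x$ lies in an excursion interval of $X-S$. Let $g$ be its left end and $\varepsilon_g$ the excursion, and write $x=X_g-y$ with $y>0$. The time $T_x$ lies in this particular interval if and only if $X_g-y\notin X([0,g])$ and $T_{-y}(\varepsilon_g)<\zeta(\varepsilon_g)$. In that event $k_{T_x}X=k_gX\oplus k_{T_{-y}}\varepsilon_g$. We sum over the excursion intervals, change variables from $x$ to $y$ in each term, and apply the master formula. The contribution of the second case becomes
\[
\int_0^\infty\ud y\ \e\int_0^\infty\ud\overline L_s\,\one_{\{X_s-y\notin X([0,s])\}}\int_{\{T_{-y}<\zeta\}}\nh(\ud\varepsilon)\,F\big(\rho(k_sX\oplus k_{T_{-y}}\varepsilon)\big).
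\]
The path $X$ is continuous at $\ud\overline L$-almost every $s$, and $\varepsilon$ is continuous at $T_{-y}$ $\nh$-a.e. So the argument of $F$ equals $\rho k_{T_{-y}}\varepsilon\oplus\rho k_sX$. Moreover, the set $\{X_s-X_r:r\le s\}$ and the range of $\rho k_sX$ differ by a countable set, which does not affect the integral in $y$. The last display is therefore equal to
\[
\int_0^\infty\ud y\int\ay(\ud w)\ \e\int_0^\infty\ud\overline L_s\,\one_{\{\rho k_sX\text{ does not hit }y\}}\,F(w\oplus\rho k_sX).
\]
By \eqref{duq1}, the expectation is $\nl\big(\int_0^{T_y\wedge\zeta}F(w\oplus k_tX)\ud t\big)$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{pf3}

For a path $w$ with finite lifetime, let $\gamma(w)=\inf\{s:I_s(w)=I_\zeta(w)\}$ be the time at which it reaches its infimum. In the first term of Lemma \ref{factor}, the argument of $F$ has $\gamma=0$ and infimum $0$. In the second term it has $\gamma=\zeta(w)$ and infimum $-y$.

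\begin{proof}[Proof of (i)]
Fix $t>0$, and apply Lemma \ref{factor} to the functional
\[
F_\delta(w)=\delta^{-1}F(k_tw)\,\one_{\{\gamma(w)<t<\zeta(w)<t+\delta\}} .
\]
The left side is
\[
\nn\Big(F(k_tX)\,\frac1\delta\int_t^{t+\delta}\one_{\{s<\zeta,\ \gamma(k_sX)<t\}}\ud s\Big).
\]
The indicator is non-increasing in $s$, so its average increases as $\delta\downarrow0$. By the Markov property at $t/2$, we have $X_{t-}=X_t>I_t$ $\nn$-a.e.\ on $\{t<\zeta\}$. Hence the average increases to $\one_{\{t<\zeta\}}$ $\nn$-a.e.

On the right side, the corresponding averages are
\[
\frac1\delta\int_t^{t+\delta}\one_{\{s<\zeta\}}\ud s\qquad\text{and}\qquad\one_{\{\zeta(w)<t\}}\,\frac1\delta\int_t^{t+\delta}\one_{\{s-\zeta(w)<T_y\wedge\zeta\}}\ud s .
\]
They increase to $\one_{\{t<\zeta\}}$ and to $\one_{\{0<t-\zeta(w)<T_y\wedge\zeta\}}$ respectively. The formula follows by monotone convergence.
\end{proof}

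\begin{proof}[Proof of (ii)]
Fix $t>0$ and consider the event $\{\gamma<t<\zeta<\infty,\ I_\zeta<0\}$. Up to an $\nn$-null set, it requires that $t<\zeta$, that $I_t=-y$ for some $y>0$, and that after time $t$ the path hits $0$ before going below $-y$. Under $\nn$ the path evolves after time $t$ as the L\'evy process. After translation by $y$, the last requirement is that this process hits $y$ before going below $0$. The same transitions govern $\nl$ up to its lifetime. Hence (i) and the Markov property under $\nn$ and $\nl$ give
\begin{align*}
&\nn\big(F;\ \gamma<t<\zeta<\infty,\ I_\zeta<0\big)\\
&\qquad=\int_0^\infty\ud y\int\ay(\ud w)\ \nl\big(F(w\oplus k_{T_y}X);\ T_y<\zeta,\ \zeta(w)<t<\zeta(w)+T_y\big).
\end{align*}
On $\{\zeta<\infty,I_\zeta<0\}$ we have $\gamma<\zeta$ $\nn$-a.e., because $X_{\zeta-}=X_\zeta=0$. Replace $F$ by $F/(\zeta-\gamma)$. On the right side the divisor is $T_y$. Integrating over $t\in(0,\infty)$ now gives (ii).
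\end{proof}

\begin{proof}[Proof of (iii)]
By (i), $k_tX$ has the same law under $\nn$ and under $d_+\nl^0$ on the event $B_t=\{t<\zeta,\ I_t=0\}$. These two measures have the same transitions after time $t$, so their restrictions to $B_t$ are equal. As $t\downarrow0$, $B_t$ increases to $\cE_+$, up to a null set for both measures, and $\cE_+$ carries $\nl^0$. Thus $\one_{\cE_+}\nn=d_+\nl^0$. The same argument for $-X$ gives $\one_{\cE_-}\nn=d_-\nh^0$. In particular, $\nn$ is carried by $\cE_{\rm osc}$ when $d_+=d_-=0$.

It remains to show that $\nn(\cE_{\rm osc})=0$ when $d_++d_->0$. By symmetry we may assume that $d_+>0$. For $x\ne0$, let $O_x$ be the event that $T_x<\infty$ and $X-x$ takes both signs in every left neighbourhood of $T_x$. Lemma \ref{reversal} gives
\[
\nn(\zeta\,\one_{\cE_{\rm osc}})=\int_\R\p(O_x)\ud x .
\]
Let $D_j=\inf\{t\geq0:x-1/j<X_t<x\}$. On $O_x$ we have $X_{T_x-}=x$ a.s., so $D_j<T_x$ and $X_{D_j}\in[x-1/j,x)$. Moreover, $X$ exceeds $x$ at some time between $D_j$ and $T_x$. Its first passage above $x$ after $D_j$ must then occur by a jump. By the strong Markov property at $D_j$,
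\[
\p(O_x)\le\sup_{0<a\le1/j}\p\big(\tau_a^+<\infty,\ X_{\tau_a^+}>a\big).
\]
The right side tends to $0$ as $j\to\infty$, because $d_+>0$. Hence $\p(O_x)=0$ for every $x\neq0$, and $\nn(\cE_{\rm osc})=0$.
\end{proof}

\end{document}
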